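\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\dist}{dist}

\title{Subgraphs of Kolmogorov Random Graphs\\ up to the Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of ordered occurrences of a $k$-node graph in an $n$-node
graph in terms of the randomness deficiency of the latter. The results are:
(i) a lower bound, valid for all $k$, whose exponent has the optimal order and
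which holds up to the sharp deficiency $(1-o(1))n^2/(2(k-1))$;
(ii) an upper bound that gives the same optimal relative error at small and
moderate deficiency; and
(iii) a proof that almost all $K_{r+1}$-free graphs are $r$-colorable for
$r\le(2-o(1))\log n$, as suggested by Balogh and Samotij.
\end{abstract}

\section{Introduction}

A graph that cannot be compressed much must contain each small pattern about as
often as a graph produced by coin flips. Buhrman, Li, Tromp and Vit\'anyi
\cite{BLTV} made this quantitative. Let $H$ be a labeled graph on $k$ nodes, put
$p=2^{-\binom k2}$, and let $\mu=\binom nk p$ be the average number of ordered
occurrences of $H$ in a graph on $n$ nodes. Let $G$ have randomness deficiency
$\delta$, and let $\Delta$ be $\delta$ plus the complexity of $H$. Their
frequency theorem assumes that $k$ divides $n$ and that $k\le\sqrt{2\log n}$.
It shows that the number $\#H(G)$ of occurrences is $\mu$ up to a relative error
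bound whose order is at least $\sqrt{k\Delta/(np)}$. It therefore gives no lower
bound once $\Delta$ exceeds $n$. Yet a typical graph contains patterns on nearly
$2\log n$ nodes, and the obvious way to exclude a clique, coloring the graph with
$k-1$ colors, costs $n^2/(2(k-1))$ bits. We treat this whole range.

\medskip\noindent{\bf Results}
The quantity that governs the frequency is $\tau=k^2\sqrt\Delta/n$.
In Section~\ref{sec.stat} we prove, for every $k$ and $H$, that
\[
\#H(G)\ge\mu'-O\big(\sqrt{\Delta\mu'}\big),\qquad \mu'=\mu e^{-O(\tau)},
\qquad\text{whenever }\Delta\le(1-\eps)\frac{n^2}{2(k-1)}
\]
(Theorem~\ref{thm.lower}). Neither the order of the exponent nor the range of
$\Delta$ can be improved. Together with an upper bound
(Theorem~\ref{thm.upper}), this gives the optimal relative error $O(\tau)$ on a
range that includes every case in which the relative error of \cite{BLTV} is
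less than $1$. There the gain is a factor of order $\sqrt{n/(k^3p)}$ or more.

Corollary~\ref{cor.contain} finds the deficiency at which a $k$-node subgraph can
first be missing, asymptotically for $k\le2\log n-O(\sqrt{\log n})$, and up to a
constant factor whenever $\mu$ exceeds a constant. For example, let $k_0$ be the
least $k$ with $\mu<1$. Then the random graph $G(n,1/2)$ has no clique on
$k_0-4$ nodes with probability $\exp(-\Theta(n^2/\log^2n))$.

In Section~\ref{sec.free} we identify the extremal graphs. For
$r\le2\log n-A\sqrt{\log n\log\log n}$, with $A$ a constant, almost all
$K_{r+1}$-free graphs are $r$-colorable, and so are all those of nearly maximal
complexity (Theorem~\ref{thm.free}). This fails at
$r=2\log n-a\sqrt{\log n}$ for a small constant $a>0$.

Two gaps remain. The factor $\sqrt{\log\log n}$ just mentioned may be
unnecessary. Also, at large deficiency the \emph{upper} deviation is dominated by
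planted cliques and nodes of full degree, and we determine their contribution
only up to a power of $k$ in the deficiency.

\medskip\noindent{\bf Related Work}
For fixed $k$, the order $\sqrt\Delta/n$ of the relative error follows from the
bounded differences inequality, and much finer information is available
\cite{CV,GGS,KS,KP}. The difficulty here is the growth of $k$. For cliques,
Janson's inequality \cite{Ja} controls the lower tail until $\tau$ is a constant.
It gives an exponent of order $n^2/\log^4n$ in the example above; see \cite{AS}.
Our lower bound continues until $\tau$ has order $k^{3/2}$.

That almost all $K_{r+1}$-free graphs are $r$-colorable was proved for $r=2$ by
Erd\H os, Kleitman and Rothschild \cite{EKR}, and for fixed $r$ by Kolaitis,
Pr\"omel and Rothschild \cite{KPR}. Mousset, Nenadov and Steger \cite{MNS}
estimated the number of these graphs for $r$ up to about $(\log n)^{1/4}$, and
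Balogh et al.\ \cite{BBC} obtained the structure in that range. The best previous
range that we know is $r\le\log n/(121\log\log n)$, due to Balogh and Samotij
\cite{BS}, who suggested that the statement may hold up to $(2-\eps)\log n$.
These last three papers use hypergraph containers, which we do not need.

Our main tool is a change of measure that plants a hidden copy of $H$ while the
graph is revealed bit by bit (Lemma~\ref{lem.plant}). Several other ingredients
are borrowed. Conditioning on a random sample to remove correlations is a known
device \cite{RT}, applied to lower tails by Kozma and Samotij \cite{KS};
Lemma~\ref{lem.pin} is a version that samples nodes. Charging conditional biases
to entropy is in the spirit of Marton \cite{Ma}. The upper bound uses the dense
restrictions of \cite{GLM} and follows the approach to upper tails of \cite{JOR}.
We also use the Caro--Wei random ordering (see \cite{AS}) and a weighted form of
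F\"uredi's stability argument \cite{Fu}. The passage from approximate to exact
colorability follows the customary outline; compare \cite{BBC,BS}.

\subsection{Kolmogorov complexity}
We write $C(x|y)$ for the length of a shortest program that prints $x$ on input
$y$, and $K(x|y)$ for the prefix-free version \cite{LV}. Since there are fewer
than $2^m$ programs shorter than $m$, every set of at least $2^m$ strings
contains an $x$ with $C(x|y)\ge m$.

Logarithms are binary unless written $\ln$. Throughout, $\ell=\log n$,
$N=\binom n2$, and $x_+=\max(x,0)$. The letters $A,A_1,\ldots$ denote large
constants and $a$ a small positive one. Let $h$ be the binary entropy function,
and put $I(y)=1-h(y)$. We use the standard inequalities
\begin{equation}\label{eq.I}
I''\ge2,\qquad \tfrac12(2y-1)^2\le I(y)\le(2y-1)^2,\qquad h(y)\le2\sqrt{y(1-y)}.
\end{equation}

\section{Kolmogorov Random Graphs}

A graph $G$ on the nodes $\{1,\ldots,n\}$ is encoded by the string $E(G)$ of its
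$N$ bits $x_e$, one for each pair $e$ of nodes, in lexicographic order.

\begin{definition}
The graph $G$ is \emph{$\delta$-random} if $C(E(G)|n)\ge N-\delta$. A family of
graphs is \emph{$\Delta$-large} if it has at least $2^{N-\Delta}$ members.
\end{definition}

\begin{definition}
Let $H$ be a graph on $\{1,\ldots,k\}$, where $2\le k\le n$. A $k$-set $S$ of
nodes is an \emph{occurrence} of $H$ in $G$ if the increasing bijection from
$\{1,\ldots,k\}$ to $S$ is an isomorphism from $H$ to the induced subgraph
$G[S]$. Thus $H$ prescribes a value for the bit of each pair in $S$. The number
of occurrences is $X=\#H(G)$.
\end{definition}

\subsection{Some Basic Properties}

We take $\delta$ to be a nonnegative integer. Every $\delta$-large family
contains a $\delta$-random graph. In the other direction we have the following.

\begin{lemma}\label{lem.code}
Let $\cA(n,H,\Delta)$, for integers $\Delta\ge1$, be uniformly enumerable
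families, with $\cA(n,H,\Delta)$ not $\Delta$-large. There is a constant
$c_0\ge1$ such that $\cA(n,H,\delta+K(H|n)+c_0)$ contains no $\delta$-random
graph.
\end{lemma}
\begin{proof}
Describe a member of $\cA(n,H,\Delta)$ by a prefix-free program for $H$, followed
by its index in the enumeration padded to exactly $N-\Delta$ bits. The length of
the index reveals $\Delta$. The description has $N-\Delta+K(H|n)+O(1)$ bits.
\end{proof}

Now let $G$ be drawn from a distribution on graphs, and reveal its bits in order.
A quantity attached to $e$ is \emph{predictable} if it depends only on the bits
before $e$. Let $\pi_e$ be the conditional probability that $x_e=1$ given those
bits. If $G$ is uniform on a $\Delta$-large family, the chain rule for entropy and
(\ref{eq.I}) give
\begin{equation}\label{eq.chain}
\sum_e\E(2\pi_e-1)^2\le2\sum_e\E I(\pi_e)\le2\Delta .
\end{equation}

The next lemma says that sufficiently spread $k$-sets meet biased bits no more
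often than their marginals suggest.

\begin{lemma}\label{lem.plant}
Let $n$ be sufficiently large, $k\le2\ell$, $2^{-\ell^{1/8}}\le\gamma\le1/2$ and
$1\le L\le\ell^{7/4}$. Consider any distribution on graphs on a node set
$W\subseteq\{1,\ldots,n\}$. For each pair $e$ in $W$ let $b_e\in[0,1]$ be
predictable. Assume that for every $k$-set $S\supseteq e$, the conditional
probability $p_{S,e}$ that $x_e$ has the value prescribed by $H$ on $S$ is at
least $(1-b_e)/2$. Put
\[
g_e=\begin{cases}1&\text{if }b_e>1-\gamma,\\
\min\{1,\,-L^{-1}\ln(1-b_e)\}&\text{otherwise.}\end{cases}
\]
Let $\lambda$ be a distribution on $k$-subsets $S$ of $W$ with
$\lambda(S\supseteq T)\le n^{-0.99|T|}$ for all $T$. Write
$\lambda_e=\lambda(S\supseteq e)$ and $\Lambda=\max_S\lambda(S)$. If
\begin{equation}\label{eq.sigma}
\sum_e\lambda_e\E g_e+
\Big(\big(n^{-5/2}+2e^L\Lambda/p\big)\sum_e\E g_e^2\Big)^{1/2}\le\sigma\le1,
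\end{equation}
then $\E X\ge(p/\Lambda)(1-\sigma)e^{-L\sigma}$.
\end{lemma}
\begin{proof}
Call a pair $e\subseteq S$ \emph{active} for $S$ if the sum of $g_f$ over the
pairs $f\subseteq S$ up to and including $e$ is less than $1$. Being active is
predictable, and for an active pair
\begin{equation}\label{eq.active}
1/p_{S,e}\le2e^{Lg_e}\le2/\gamma .
\end{equation}
Define
\[
Y_S=\prod_{e\text{ active for }S}
\frac{\mathbf 1[x_e\text{ is as prescribed on }S]}{p_{S,e}},
\]
and let $Y_S^e$ be the product of the factors before $e$. These partial products
form a martingale with mean $1$. Hence weighting the outcome $(S,G)$ by
$\lambda(S)Y_S$ defines a probability measure on such outcomes.

Put $g(S)=\sum_{e\subseteq S}g_e$ and $\phi(x)=(1-x)_+e^{-Lx}$. If $g(S)<1$, all
pairs of $S$ are active. So (\ref{eq.active}) gives in every case
\[
\mathbf 1[S\text{ is an occurrence}]\ge pY_S\,\phi(g(S)).
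\]
Multiply by $\lambda(S)/\Lambda\le1$ and sum over $S$. The function $\phi$ is
convex and nonincreasing, so by Jensen's inequality it suffices to show that
$\sum_S\lambda(S)\E[Y_Sg(S)]\le\sigma$.

Let $D_e=\sum_{S\supseteq e}\lambda(S)Y_S^e$, which has mean $\lambda_e$. Since
$g_e$ is predictable, $\E[Y_Sg_e]=\E[Y_S^eg_e]$. By Cauchy--Schwarz,
\[
\sum_S\lambda(S)\E[Y_Sg(S)]=\sum_e\E[g_eD_e]\le
\sum_e\lambda_e\E g_e+\Big(\sum_e\Var D_e\sum_e\E g_e^2\Big)^{1/2}.
\]
The following claim therefore finishes the proof.

\begin{claim}
$\sum_e\Var D_e\le n^{-5/2}+2e^L\Lambda/p$.
\end{claim}

Fix $S$ and $S'$. At a pair $f$ that is active for both, the product of the two
new factors has conditional mean at most $1/p_{S,f}$. At every other pair it has
conditional mean $1$. Thus $Y_S^eY_{S'}^e\prod_fp_{S,f}$, with the product taken
over the earlier pairs active for both, is a supermartingale. If $i$ pairs of
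$S\cap S'$ precede $e$, then (\ref{eq.active}) gives
\[
\E[Y_S^eY_{S'}^e]\le2^i\min(\gamma^{-i},e^L).
\]
In particular the covariance is at most $0$ when $S\cap S'=e$. Let $P_j$ be the
probability that two independent samples from $\lambda$ share exactly $j$ nodes.
Summing over $e\subseteq S\cap S'$, that is, over $0\le i<\binom j2$, we obtain
\[
\sum_e\Var D_e\le\sum_{j=3}^kP_j\,2^{\binom j2}
\min\big(\gamma^{-\binom j2},e^L\big).
\]
We have $P_j\le(kn^{-0.99})^j$. For $j\le\ell^{4/5}$, the first entry of the
minimum makes the $j$th term at most $n^{-0.9j}$. For
$\ell^{4/5}<j\le1.7\ell$, the second entry makes it at most
$e^Ln^{-0.1j}\le n^{-0.09j}$. These terms add up to less than $n^{-5/2}$. For
$j>1.7\ell$ we use $P_j\le\Lambda(kn)^{k-j}$ and
$2^{\binom j2}\le p^{-1}2^{-j(k-j)}$. The $j$th term is then at most
$(e^L\Lambda/p)(kn^{-0.7})^{k-j}$, and these terms add up to at most
$2e^L\Lambda/p$.
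\end{proof}

When many bits are nearly determined, $\lambda$ has to avoid them, so we must know
in advance where they are. A small sample of the graph tells us.

\begin{lemma}\label{lem.pin}
Let $G$ be uniform on a $\Delta$-large family. Let $0<\beta\le1/2$, let $\kappa$
be a positive integer, and suppose that $m=\lfloor\beta n/\kappa\rfloor\ge2$. Put
$d=\Delta/\binom{n-\kappa m}2$. There is a random variable $Z$ that determines an
$m$-set $W$ of nodes, with $W$ uniform and independent of $G$, such that the
following holds. For pairs $e$ in $W$ let
\[
y_e=\Pr(x_e=1\mid Z),\qquad
\pi_e=\Pr(x_e=1\mid Z\text{ and the earlier bits of }G[W]).
\]
Then $\alpha=\Avg_e\E[I(\pi_e)\mid Z]$ and
$\alpha'=\Avg_e\E[(\pi_e-y_e)^2\mid Z]$ satisfy $\E\alpha\le d$ and
$\E\alpha'\le d/\kappa$.
\end{lemma}
\begin{proof}
For a pair $e$ and an $s$-set $U$ disjoint from it, consider $1$ minus the entropy
of $x_e$ given all the other bits of $G[U\cup e]$. Let $d_s$ be its average over
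$e$ and $U$. Conditioning reduces entropy, so $d_s$ is nonnegative and
nondecreasing. Apply the chain rule, revealing first all pairs that meet $U$, and
average over $U$. This gives $\binom{n-s}2d_s\le\Delta$. Hence
$d_{\kappa m}\le d$, and some $s\in\{0,m,\ldots,(\kappa-1)m\}$ satisfies
$d_{s+m}-d_s\le d/\kappa$.

Choose disjoint sets $U$ and $W$ of sizes $s$ and $m$ at random, independently of
$G$. Let $Z$ consist of $U$, $W$ and the bits of $G[U\cup W]$ outside $G[W]$. For
a random pair $e$ of $W$, comparing the conditionings gives
\[
d_s\le\E I(y_e)\le\E I(\pi_e)\le d_{s+m-2}\le d_{s+m}.
\]
Finally, $\E[\pi_e\mid Z]=y_e$ and $I''\ge2$ imply
$\E(\pi_e-y_e)^2\le\E I(\pi_e)-\E I(y_e)$.
\end{proof}

We record one numerical fact. If $0\le t=o(\ell)$ and $n$ is large, then
\begin{equation}\label{eq.num}
\big(n2^{-(j-1)/2-t}\big)^j\ge n^{2.9}\qquad\text{for }3\le j\le2\ell-2t-6.
\end{equation}
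Indeed, the base is $n^{1-o(1)}$ for $j\le5$, at least $n^{1/2-o(1)}$ for
$j\le\ell$, and at least $8$ throughout.

\subsection{Statistics of Subgraphs}\label{sec.stat}

For a $\delta$-random graph $G$ and a graph $H$ on $k$ nodes, put
\[
\Delta=\delta+K(H|n)+c_0,\qquad \mu=\binom nk2^{-\binom k2},\qquad
\tau=\frac{k^2\sqrt\Delta}{n},\qquad u=\frac{2^k\Delta}{n^2}.
\]
Here $c_0$ is the constant of Lemma~\ref{lem.code} for the families of graphs that
violate the bound in question. By that lemma, each of the next two theorems
follows from its \emph{counting form}: for every real $\Delta\ge1$ satisfying the
hypotheses, the violating graphs do not form a $\Delta$-large family. We prove
the counting forms.

\begin{theorem}\label{thm.lower}
For every $\eps\in(0,1)$ there is an $A$ such that the following holds for all
$n$, $k$ and $H$. If $G$ is $\delta$-random and
$\Delta\le(1-\eps)n^2/(2(k-1))$, then
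\[
\#H(G)\ge\mu'-A\sqrt{\Delta\mu'},\qquad\text{where }\mu'=\mu e^{-A\tau}.
\]
\end{theorem}
\begin{proof}
We may assume that $\mu'>A^2\Delta$, since otherwise the bound is trivial. Then
$\mu>A^2$, so $k\le2\ell$, and $n$ is as large as we wish if $A$ is large. Suppose
that the violating graphs form a $\Delta$-large family, and let $G$ be uniform on
it. We reach a contradiction by showing that an average of $X$ over violating
graphs satisfies the bound. In both cases below we apply Lemma~\ref{lem.plant}
with $b_e=|2\pi_e-1|$.

\medskip\noindent\emph{Case 1: $\tau\le k/8$.}
Let $\lambda$ be uniform on all $k$-sets, so that $p/\Lambda=\mu$ and
$\lambda_e\le k^2/n^2$. Take $\gamma=1/2$ and $L=1+8\tau$. Then $g_e\le2b_e$ and
$g_e\le4b_e^2+2b_e/L$. By (\ref{eq.chain}),
\[
\sum_e\lambda_e\E g_e\le\frac{8\tau^2}{k^2}+\frac{2\tau}{L},\qquad
\sum_e\E g_e^2\le8\Delta .
\]
Also $(8\Delta n^{-5/2})^{1/2}\le\min(1/8,\tau)$. So (\ref{eq.sigma}) holds with
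$\sigma=\sigma_0+s$, where
\[
\sigma_0=\min(1/2,4\tau),\qquad
s=4\sqrt{\Delta e^L/\mu}\le7\sqrt{\Delta/\mu'}\le1/2 .
\]
Now $1-\sigma\ge(1-\sigma_0)(1-2s)\ge e^{-8\tau}(1-2s)$ and
$L\sigma\le12\tau+s$. Therefore
\[
\E X\ge\mu e^{-20\tau}(1-3s)\ge\mu'-21\sqrt{\Delta\mu'}.
\]

\medskip\noindent\emph{Case 2: $\tau>k/8$.}
Note that $1/4<\tau\le k^{3/2}$. Implicit constants in this case depend only on
$\eps$. For a constant $A_1$ to be chosen, put
\[
L=A_1\tau,\qquad\kappa=\lceil A_1\tau^2/k^2\rceil,\qquad\beta=\eps/8,
\]
and apply Lemma~\ref{lem.pin}. For large $n$ we have $m\ge n/\ell^2$,
$d\le(1-\eps/2)/(k-1)$ and $d=O(\tau^2/k^4)$. Fix a value of $Z$ for which
$\alpha+\eps\kappa\alpha'/4\le(1+\eps/4)d$, and condition on it from now on. Then
\begin{equation}\label{eq.alpha}
\alpha\le\frac{1-\eps/4}{k-1},\qquad\alpha=O\Big(\frac{\tau^2}{k^4}\Big),\qquad
\alpha'=O\Big(\frac1{A_1k^2}\Big).
\end{equation}
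Choose a constant $\gamma\in(0,1/2)$ with $h(\gamma)\le\eps/8$. Let $B$ be the
graph on $W$ formed by the pairs with $y_e\notin[\gamma,1-\gamma]$. These pairs
have $I(y_e)\ge1-\eps/8$, and $\Avg_eI(y_e)\le\alpha$ by convexity. So $B$ has
average degree at most $(1-\eps/8)m/(k-1)$.

\begin{claim}
Let $\theta=32(k-1)/(\eps m)$. There is a distribution $\lambda$ on the
independent $k$-sets of $B$ with $\lambda(S\supseteq T)=O(\theta^{|T|})$,
uniformly in $T$.
\end{claim}

Give the nodes of $W$ independent exponential arrival times of mean $1$. Let $J$
consist of the nodes that arrive by time $\theta$ and before all their neighbors
in $B$. This is an independent set, and $\Pr(T\subseteq J)\le\theta^{|T|}$. A node
of degree $z$ belongs to $J$ with probability
\[
\frac{1-e^{-\theta(z+1)}}{z+1}\ge\frac1{z+1+1/\theta}\ge\frac1{z+2/\theta}.
\]
By convexity, $\E|J|\ge(k-1)/(1-\eps/16)$. Moreover
$\E|J|^2\le m\theta+(m\theta)^2=O(k^2)$. Hence
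\[
\Pr(|J|\ge k)\ge\frac{(\E|J|-(k-1))^2}{\E|J|^2}=\Omega(1).
\]
The first $k$ nodes of $J$, conditioned on $|J|\ge k$, have the required
distribution. This proves the claim.

We apply Lemma~\ref{lem.plant} to $G[W]$ with this $\lambda$. If $e\notin B$ and
$b_e>1-\gamma$, then $|\pi_e-y_e|>\gamma/2$. So for $e\notin B$,
\[
g_e\le\frac{4(\pi_e-y_e)^2}{\gamma^2}+\frac{b_e}{\gamma L}.
\]
We have $\lambda_e=0$ on $B$, $\lambda_e=O(k^2/m^2)$ elsewhere, and
$\Avg_e\E b_e\le\sqrt{2\alpha}$. By (\ref{eq.alpha}),
\[
\sum_e\lambda_e\E g_e=O\big(k^2\alpha'+k^2\sqrt\alpha/L\big)=O(1/A_1).
\]
Fix $A_1$ so that this is at most $1/4$.

Next, $\Lambda=O(\theta^k)$ and $\theta=O(k\kappa/n)$. Using $k<8\tau$ and the
definition of $\kappa$, we find constants $A_2,A_3$ with
\[
p/\Lambda\ge\mu/O(\kappa)^k\ge\mu e^{-A_2\tau},\qquad
\Delta>n^2/(64k^2)\ge n^2e^{-A_3\tau}.
\]
Since $\mu>\Delta e^{A\tau}$ and $\sum_e\E g_e^2\le n^2$, the square of the second
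term of (\ref{eq.sigma}) is at most
$n^{-1/2}+2e^{(A_1+A_2+A_3-A)\tau}\le1/16$ for large $A$. So we may take
$\sigma=1/2$, and
\[
\E[X\mid Z]\ge\tfrac12\mu e^{-(A_1+A_2)\tau}\ge\mu'. \qedhere
\]
\end{proof}

The upper deviation behaves differently, because a few nodes can carry many
occurrences. This is measured by $u$.

\begin{theorem}\label{thm.upper}
There is an absolute constant $A$ such that for $k\le2\log n$, every
$\delta$-random graph $G$ satisfies
\[
\#H(G)\le A\mu\big(1+k\sqrt{2u}\big)^{2k}.
\]
If $k^4u\le1$, then
\[
\#H(G)\le\mu\,(1+A\tau+Ak^4u),
\]
and the last term can be omitted if in addition $\Delta\le n/k^3$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large, so that $n^k/k!\le2\binom nk$.

\begin{claim}\label{cl.finner}
Let $F$ be a graph, let $v_1,\ldots,v_j$ be independent and identically
distributed nodes, and let $\rho$ be the probability that two such nodes are
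adjacent in $F$. Then
\[
\E\,2^{|\{i<i':\ v_iv_{i'}\in F\}|}\le\big(1+\sqrt{2^j\rho}\big)^{2j}.
\]
\end{claim}

The left side is the sum, over graphs $J$ on $\{1,\ldots,j\}$, of the probability
that every edge of $J$ is mapped into $F$. By Finner's inequality \cite{Fi}, that
probability is at most $\rho^{\sum w_e}$ for any nonnegative edge weights $w_e$ on
$J$ with sum at most $1$ at each node. By linear programming duality and
half-integrality, the maximum of $\sum w_e$ equals $s_1+s_2/2$ for some fractional
vertex cover of $J$ with $s_1$ nodes of weight $1$, $s_2$ nodes of weight $1/2$,
and the rest of weight $0$. Any one such assignment of node weights covers at most
$2^{j(s_1+s_2/2)}$ graphs. Summing over the assignments gives
$(1+\sqrt{2^j\rho}+2^j\rho)^j$, which proves the claim.

Suppose that the graphs violating one of the bounds form a $\Delta$-large family
$\cA$. A \emph{restriction} $F$ fixes the bits of a set of pairs, and we also
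regard that set as a graph. Let $\omega(F)$ be the fraction of the graphs obeying
$F$ that belong to $\cA$. Choose $F$ to maximize $\omega(F)2^{-|F|/k^2}$.
Comparison with the empty restriction gives $|F|\le k^2\Delta$ and
$\omega(F)\ge2^{-\Delta}$. Let $\E_F$ denote the average over all graphs obeying
$F$, and $\E$ the average over those in $\cA$. By maximality,
\begin{equation}\label{eq.dense}
\E f\le2\,\E_Ff
\end{equation}
for every nonnegative combination $f$ of indicators of restrictions of at most
$k^2$ pairs each.

Write $F(S)$ for the number of pairs of $F$ inside $S$. Among the graphs obeying
$F$, the set $S$ is an occurrence with probability at most $p2^{F(S)}$. The first
bound now follows from (\ref{eq.dense}) and Claim~\ref{cl.finner}, with uniform
nodes and $2^k\rho\le2k^2u$.

Assume from now on that $k^4u\le1$. Let $R$ be the set of nodes of $F$-degree
greater than $n/k$. Then $|R|\le2k^3\Delta/n$, and $R$ is empty if
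$\Delta\le n/k^3$. By (\ref{eq.dense}) and Claim~\ref{cl.finner} with $j=k-1$, the
expected number of occurrences meeting $R$ is
\[
O\big(|R|\,2^kp\,n^{k-1}/(k-1)!\big)=O(k^4u\mu).
\]
It remains to show that the number $X'$ of occurrences avoiding $R$ has
$\E X'\le\mu(1+O(\tau))$.

\begin{claim}\label{cl.root}
If a graph $F'$ has at most $2k^2\Delta$ edges, and both nodes of a pair $e$ have
$F'$-degree at most $2n/k$, then
$\sum_{S\supseteq e}p2^{F'(S)}=O(\mu k^2/n^2)$.
\end{claim}

Give weight $4$ to the $F'$-neighbors of the nodes of $e$, and weight $1$ to the
other nodes. Then $2^{F'(S)}$ is at most $2\cdot2^{F'(S\setminus e)}$ times the
product of the weights in $S\setminus e$. The total weight is at most
$n(1+12/k)$. Apply Claim~\ref{cl.finner} to $k-2$ nodes drawn in proportion to
their weights. Here $2^k\rho\le64k^2u\le64/k^2$, so the sum is
$O(pn^{k-2}/(k-2)!)$, as claimed.

Every $S$ with $F(S)>0$ contains a pair of $F$. So Claim~\ref{cl.root} gives
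\[
\E_FX'\le\mu+O(|F|\mu k^2/n^2)=\mu(1+O(\tau^2))=\mu(1+O(\tau)),
\]
because $\tau^2=k^4u/2^k\le1$. Let $X_e'$ count the occurrences that avoid $R$ and
contain $e$. Conditioning on $S$ being an occurrence adds the pairs of $S$ to $F$.
Two applications of Claim~\ref{cl.root} therefore give
$\E_F(X_e')^2=O(\mu^2k^4/n^4)$.

Reveal the bits not fixed by $F$ in order, and follow the conditional
$\E_F$-expectation of $X'$. At the pair $e$ it changes by $(2x_e-1)$ times a
predictable quantity of absolute value at most
$V_e=\E_F[X_e'\mid\text{earlier bits}]$. Inequality (\ref{eq.dense}) applies to
$V_e^2$, so $\E V_e^2\le2\E_FV_e^2\le2\E_F(X_e')^2$. Inequality (\ref{eq.chain})
holds for the sum over the free bits, since $\omega(F)\ge2^{-\Delta}$. Hence
\[
\E X'-\E_FX'\le\sum_e\E\big[|2\pi_e-1|V_e\big]
\le\Big(2\Delta\sum_e\E V_e^2\Big)^{1/2}=O(\mu\tau). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor.two}
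Let $G$ be $\delta$-random. If $\Delta\le n^2/(k^44^k)$, or if
$\Delta\le\min\{n/k^3,\,n^2/(k^42^k)\}$, then
\[
\left|\#H(G)-\binom nk2^{-\binom k2}\right|
=O\Big(\frac{k^2\sqrt\Delta}n\Big)\binom nk2^{-\binom k2}.
\]
\end{corollary}
\begin{proof}
Either hypothesis gives $k^4u\le1$, and the first also gives $k^4u\le\tau$. So
Theorem~\ref{thm.upper} yields the upper bound. Further, $z=n/(k2^{k/2})\ge2$, so
$\mu\ge z^k\ge z^22^{k-2}\ge n^2/k^4$. Thus $\sqrt{\Delta/\mu}\le\tau$, and
Theorem~\ref{thm.lower} with $\eps=1/2$ yields the lower bound.
\end{proof}

Cliques show how far these bounds can be improved. In the next statement
$\Delta=\Theta(\delta)$.

\begin{proposition}\label{prop.sharp}
Let $H=K_k$ with $k\le2\log n$, and let $A\log^2n\le\delta\le n^2/k$. Each of the
following holds for some $\delta$-random graph:
\begin{itemize}
\item[(a)] $X\le\mu e^{-a\tau}$;
\item[(b)] $X\ge\mu e^{a\tau}$;
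\item[(c)] $X\ge\mu(1+aku)$, provided that $\delta\ge2n$;
\item[(d)] $X\ge\mu(au)^{k/2}$.
\end{itemize}
Moreover, for all $k$ and all $\delta\ge n^2/(2(k-1))$, some $\delta$-random graph
has $X=0$.
\end{proposition}
\begin{proof}
Let $\bar X$ be the average of $X$ over a family. At least a fraction $n^{-2}/2$
of the family has $X\le(1+n^{-2})\bar X$. If $\bar X\ge\mu$, at least a fraction
$n^{-2}p$ has $X\ge(1-n^{-2})\bar X$, because $X\le\binom nk$. Passing to either
subfamily costs $O(\ell^2)\le\delta/2$ bits. So it suffices to exhibit
$(\delta/2)$-large families with suitable averages.

For (a) and (b), take the graphs with exactly $N/2-t$ or $N/2+t$ edges, where $t$
is a small constant times $n\sqrt\delta$. These families are
$(4t^2/N+\log(N+1))$-large. The averages are at most $\mu(1-2t/N)^{\binom k2}$
and at least $\mu(1+t/N)^{\binom k2}$, respectively.

For (c), join $s=\lfloor\delta/(2n)\rfloor$ nodes to all the others. A random
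$k$-set meets them with probability at least $sk/(2n)$, and is then at least
$2^{k-1}$ times as likely to be a clique. For (d), fix a clique on
$\lfloor\sqrt\delta\rfloor$ nodes. For the last assertion, split the nodes into
$k-1$ nearly equal classes and forbid the at most $n^2/(2(k-1))$ pairs inside the
classes.
\end{proof}

It was shown in \cite{BLTV} that all subgraphs on $\sqrt{2\log n}$ nodes occur
when the deficiency is below a bound of size $n^{o(1)}$. We can now locate the
true threshold.

\begin{corollary}\label{cor.contain}
\begin{itemize}
\item[(i)] For every $\eps\in(0,1)$ there is an $A$ such that the following holds
for large $n$. If $3\le k\le2\log n-A\sqrt{\log n}$ and
$\delta\le(1-\eps)n^2/(2(k-1))$, then every graph on $k$ nodes occurs in every
$\delta$-random graph.
\item[(ii)] Suppose that $\mu$ exceeds a suitable absolute constant, and put
\[
f=\min\Big\{\frac{n^2}k,\ \mu,\
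\frac{n^2}{k^4}\ln^2\Big(e+\frac{\mu k^4}{n^2}\Big)\Big\}.
\]
For each $H$ on $k$ nodes, the probability that $H$ does not occur in $G(n,1/2)$
is $2^{-\Omega(f)}$. For $H=K_k$ it is $2^{-\Theta(f)}$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Since $K(H|n)=O(k^2)$, Theorem~\ref{thm.lower} applies with $\eps/2$. We have
$\tau\le k^{3/2}$ and $\mu\ge(n/k)^kp$. So (\ref{eq.num}), with
$t=O(\sqrt\ell)$, gives $\mu'\ge n^{2.9}$, and the lower bound is positive.

(ii) Put $x=\mu k^4/n^2$. Use the counting form of Theorem~\ref{thm.lower} with
$\eps=1/2$ and $\Delta=af$. For small $a$ we have $A\tau\le\frac12\ln(e+x)$, and
therefore
\[
\mu'\ge\frac{n^2}{k^4}\cdot\frac x{\sqrt{e+x}}
>A^2a\,\frac{n^2}{k^4}\min\{x,\ln^2(e+x)\}\ge A^2\Delta.
\]
So the graphs with $X=0$ do not form a $\Delta$-large family.

Conversely, let $0\le b\le1$. By Harris's inequality, $G(n,(1-b)/2)$ is
$K_k$-free with probability at least $\exp(-2\mu e^{-b\binom k2})$. The likelihood
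ratio of this distribution to $G(n,1/2)$ has second moment $(1+b^2)^N$. By
Cauchy--Schwarz,
\begin{equation}\label{eq.harris}
\Pr\big(G(n,1/2)\text{ is }K_k\text{-free}\big)\ge
\exp\Big(-4\mu e^{-b\binom k2}-b^2N\Big).
\end{equation}
The choices $b=0$ and $b=\ln(e+x)/\binom k2$ give the second and third entries of
$f$. The $(k-1)$-colorable graphs give the first entry, which is also the smaller
one, up to a constant factor, if the second choice of $b$ exceeds $1$.
\end{proof}

For $k=k_0-4$ we have $n^{3-o(1)}\le\mu\le n^{O(1)}$, so
$f=\Theta(n^2/\log^2n)$. For $2\ell-a\sqrt\ell\le k\le2\ell+1$, the choice
$b=\ln(e+x)/\binom k2$ in (\ref{eq.harris}) gives a lower bound
$2^{-O(a^2n^2/k)}$. Thus the range of $k$ in (i) is best possible up to the value
of $A$.

\subsection{Clique-Free Graph Counting}\label{sec.free}

Let $M$ be the largest number of edges of an $r$-colorable graph on $n$ nodes, and
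let $c_{n,r}$ be the number of $r$-colorable graphs. Then
$N-M\le n^2/(2r)$ and $2^M\le c_{n,r}\le r^n2^M$. By the preceding paragraph,
almost no $K_{r+1}$-free graph is $r$-colorable when
$2\ell-a\sqrt\ell\le r\le2\ell$. A little below this range the opposite is true.

\begin{theorem}\label{thm.free}
There is an $A$ such that, for large $n$ and
$2\le r\le2\log n-A\sqrt{\log n\log\log n}$, at most $2^{-n/\log^6n}c_{n,r}$
graphs on $n$ nodes are $K_{r+1}$-free but not $r$-colorable.
\end{theorem}

We first prove a weighted stability lemma.

\begin{lemma}\label{lem.greedy}
Let $|Q|=q$ and $0<\zeta<1$, and let $w:Q\times Q\to[0,1]$ be symmetric with
$w(v,v)=1$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There are distinct $v_1,\ldots,v_{r+1}\in Q$ with
$\prod_{j<i}(1-w(v_j,v_i))\ge\zeta$ for every $i$.
\item[(b)] There is a partition of $Q$ into at most $r$ classes such that the sum
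of $1-w(v,v')$ over ordered pairs in a common class is at most
$\sum_{v,v'}w(v,v')-q^2/r+2\zeta q^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $w$ as a matrix, and let $\omega_1=\mathbf 1$. If $\omega_i\ne0$, choose
$v_i$ in its support to minimize $(w\omega_i)(v_i)$. Put
$\omega_{i+1}(v)=\omega_i(v)(1-w(v_i,v))$, but round this down to $0$ if it is
less than $\zeta$. If $\omega_i=0$, put $\omega_{i+1}=0$. If $\omega_{r+1}\ne0$, we
obtain (a).

Otherwise the nonnegative vectors $f_i=\omega_i-\omega_{i+1}$, for $i\le r$, sum
to $\mathbf 1$. Let $|f_i|$ be the sum of the entries of $f_i$, and let $z_i$ be
the amount lost by rounding in step $i$. Then $\sum_iz_i\le\zeta q$, and
$(w\omega_i)(v_i)=|f_i|-z_i$ whenever $\omega_i\ne0$. By the choice of $v_i$,
\[
\langle f_i,w\omega_i\rangle\ge|f_i|(|f_i|-z_i)\ge|f_i|^2-qz_i .
\]
Since $\omega_i=\sum_{j\ge i}f_j$, it follows that
\begin{align*}
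\sum_{v,v'}w(v,v')&=2\sum_i\langle f_i,w\omega_i\rangle-\sum_i\langle f_i,wf_i\rangle\\
&\ge\sum_i|f_i|^2+\sum_i\sum_{v,v'}f_i(v)f_i(v')(1-w(v,v'))-2\zeta q^2 .
\end{align*}
Here $\sum_i|f_i|^2\ge q^2/r$. Placing each $v$ independently in class $i$ with
probability $f_i(v)$ gives (b) in expectation.
\end{proof}

We also need two published results. Write $\dist(G)$ for the least number of edges
whose deletion makes $G$ $r$-colorable. Goldreich, Goldwasser and Ron \cite{GGR}
proved that there is a polynomial $P$ with the following property. If
$\dist(G)>\xi n^2$ and $P(r/\xi)\le q_0\le n$, then a random set of $q_0$ nodes
induces a graph that is not $r$-colorable with probability at least $1/2$.

The second is Janson's inequality \cite{Ja}. Consider a nonempty family of edge
sets of equal size, and include each edge independently with probability $1/2$.
For two independent uniform members of the family, let $i$ be the number of edges
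they share, and put $\Gamma=\E[2^i\mathbf 1_{i>0}]$. Then the probability that no
member is wholly included is at most $e^{-1/(2\Gamma)}$.

\begin{proof}[Proof of Theorem~\ref{thm.free}]
Put $k=r+1$, $H=K_k$ and $\xi=\ell^{-20}$.

\begin{claim}\label{cl.far}
Fewer than $2^{M-n}$ graphs $G$ are $K_k$-free and have $\dist(G)>\xi n^2$.
\end{claim}

Suppose not, and let $G$ be uniform on these graphs. They form a $\Delta$-large
family with $\Delta=n^2/(2r)+n$. Choose $q_0$ as in the theorem of \cite{GGR},
with $\ell\le q_0\le\ell^{O(1)}$, and put
\[
\zeta=1/(100q_0^2),\qquad q=1/\zeta,\qquad\beta=\zeta,\qquad\kappa=\zeta^{-12}.
\]
Apply Lemma~\ref{lem.pin}. It gives $m=n/\ell^{O(1)}$ and $d\le1/r+2\zeta$. Let
$Q$ be a random $q$-subset of $W$. A random $q_0$-subset of $Q$ induces a graph
that is not $r$-colorable with probability at most $\dist(G[Q])q_0^2/q^2$, since
it must contain a deleted edge. Hence
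\begin{equation}\label{eq.far}
\E\dist(G[Q])\ge q^2/(2q_0^2)=50\zeta q^2 .
\end{equation}

For each pair $e$ in $W$ put $t_e=(1-2y_e)_+$ and $w(e)=1-\sqrt{1-t_e^2}$, and put
$w(v,v)=1$. Then $y_e\le1-w(e)$, and $w(e)\le I(y_e)$ by (\ref{eq.I}). Call
$(Z,Q)$ \emph{successful} if alternative (a) of Lemma~\ref{lem.greedy} holds on
$Q$. Put
\[
\Xi=\sum_{v,v'\in Q}w(v,v')-q^2/r+2\zeta q^2 .
\]
If $(Z,Q)$ is not successful, the partition in (b) shows that
$\E[\dist(G[Q])\mid Z,Q]\le\Xi$. In all cases $\dist(G[Q])\le\Xi+2q^2$. Also
\[
\E\Xi\le q+q^2d-q^2/r+2\zeta q^2\le5\zeta q^2 .
\]
Comparing with (\ref{eq.far}), the probability of success exceeds $2\zeta$. By
Markov's inequality, $\alpha'>1/(\zeta\kappa)$ has probability at most $\zeta$.
We can therefore fix a value of $Z$ with $\alpha'\le\zeta^{11}$ and conditional
probability of success at least $\zeta$.

For each successful $Q$ choose a set $S=\{v_1,\ldots,v_k\}$ as in (a). Let
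$\lambda$ be its distribution given $Z$ and success. Then
\[
\lambda(S\supseteq T)\le\zeta^{-1}(q/m)^{|T|}.
\]
Let $S$ be in the support of $\lambda$, and put $\gamma=\zeta^2/4$. Each pair $e$
of $S$ has $1-t_e^2\ge\zeta^2$, so $t_e\le1-2\gamma$. The numbers
$z_e=-\ln(1-t_e^2)$ have sum at most $2k\ln(1/\zeta)$ over the pairs of $S$, and
$-\ln(1-t_e)\le z_e+\sqrt{z_e}$. By Cauchy--Schwarz,
\[
\sum_{e\subseteq S}-\ln(1-t_e)\le L/8,\qquad\text{where }
L=16k\ln(1/\zeta)+8k^{3/2}\sqrt{\ln(1/\zeta)}=O\big(k\sqrt{\ell\log\ell}\big).
\]

Apply Lemma~\ref{lem.plant} to $G[W]$ given $Z$, with $b_e=(1-2\pi_e)_+$. This
choice is allowed because $H$ is a clique. If $\lambda_e>0$, then
\[
g_e\le-L^{-1}\ln(1-t_e)+|b_e-t_e|/\gamma .
\]
Indeed, the last term exceeds $1$ if $b_e>1-\gamma$, and $-\ln(1-x)$ has derivative
at most $1/\gamma$ on $[0,1-\gamma]$. Since $|b_e-t_e|\le2|\pi_e-y_e|$,
\[
\sum_e\lambda_e\E g_e\le\frac18+\frac{q^2\sqrt{\alpha'}}{\zeta\gamma}
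\le\frac18+4\sqrt\zeta .
\]
By (\ref{eq.num}) with $t=O(\sqrt{\ell\log\ell})$, and our assumption on $r$,
\[
\frac p{\Lambda e^L}\ge\zeta(m/q)^kp\,e^{-L}\ge n^{2.9}.
\]
So the second term of (\ref{eq.sigma}) is $o(1)$, and we may take $\sigma=1/2$.
Then $\E[X\mid Z]>0$, although every graph under consideration is $K_k$-free. This
proves Claim~\ref{cl.far}.

For a map $\varphi$ from the nodes to $\{1,\ldots,r\}$, let $M_\varphi$ be the
number of pairs that lie in different classes. Call $\varphi$ \emph{balanced} if
each class has at least $n/(2r)$ nodes.

\begin{claim}\label{cl.sum}
$\sum_{\varphi\text{ balanced}}2^{M_\varphi}\le2^{O(\ell^4)}c_{n,r}$.
\end{claim}

Let $\varphi$ be balanced and $s=\lceil3\ell\rceil$. Since
$n^{2s}2^{-s^2}\le1/2$, at least half of the $2^{M_\varphi}$ graphs properly
colored by $\varphi$ have an edge between every two $s$-sets lying in different
classes. Take such a graph and any proper $r$-coloring $\psi$ of it. Each color of
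$\psi$ appears $s$ or more times in at most one class of $\varphi$. Each class of
$\varphi$ contains some color at least $s$ times. So, after permuting colors,
$\psi$ agrees with $\varphi$ on all but at most $r^2s$ nodes. The graph therefore
has $2^{O(\ell^4)}$ proper colorings, and double counting proves
Claim~\ref{cl.sum}.

It remains to count the $K_k$-free graphs with $1\le\dist(G)\le\xi n^2$. For each
of them choose $\varphi$ so that the graph $J$ of edges inside classes has
$\dist(G)$ edges. There are at most $2^{2n^2/\ell^{19}}$ possibilities for $J$. An
unbalanced $\varphi$ has $M_\varphi\le M+n/2-n^2/(8r^2)$, so the unbalanced maps
together account for at most $2^{M-n}$ graphs.

Fix a balanced $\varphi$. We bound the number of graphs belonging to it as a
fraction of $2^{M_\varphi}$, regarding the pairs between classes as fair coins.
Put $D=\lceil n/\ell^7\rceil$. In the sums below, each term with $j\ge3$ is at
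most $n^{-2.9}$, by (\ref{eq.num}) with $t=O(\log\ell)$.

Suppose first that some node has degree at least $D$ in $J$. By the minimality of
$J$, it has at least $D$ neighbors in every class. Specify $D$ of them in each
class, in at most $2^n$ ways. There is no $K_r$ with one node in each of these
sets. For this family of cliques,
\[
\Gamma\le\sum_{j=2}^r\big(r2^{j/2}/D\big)^j=O(r^2/D^2).
\]
By Janson's inequality, this case contributes a fraction of at most
\[
2^{n+2n^2/\ell^{19}}e^{-\Omega(n^2/\ell^{16})}\le2^{-n}.
\]

Suppose next that all degrees in $J$ are less than $D$, and that a largest
matching in $J$ has $s\ge1$ edges. Then $J$ has at most $2sD$ edges, so it can be
chosen in at most $n^{4sD}=2^{O(sn/\ell^6)}$ ways. Some class contains $s'\ge s/r$
edges of the matching. None of them forms a clique together with one node from
each other class. Consider the family of sets of pairs between classes that such
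cliques would require. Two random members use the same matching edge with
probability $1/s'$. Independently, they share exactly $j$ other nodes with
probability at most $(2r^2/n)^j$. They then share $j(j+3)/2$ pairs if the matching
edges coincide, and $\binom j2$ pairs if not. So
\[
\Gamma\le\frac1{s'}\sum_{j=1}^{r-1}\Big(\frac{2r^22^{(j+3)/2}}n\Big)^j
+\sum_{j=2}^{r-1}\Big(\frac{2r^22^{j/2}}n\Big)^j=O\Big(\frac{r^4}{s'n}\Big).
\]
This case contributes a fraction of at most
\[
\sum_{s\ge1}2^{O(sn/\ell^6)}e^{-\Omega(sn/\ell^5)}=2^{-\Omega(n/\ell^5)}.
\]

Sum over the balanced $\varphi$ by Claim~\ref{cl.sum}, and add the at most
$2\cdot2^{M-n}$ graphs set aside earlier. The total is
$2^{-\Omega(n/\ell^5)}c_{n,r}$, which is at most $2^{-n/\ell^6}c_{n,r}$ for large
$n$.
\end{proof}

\begin{corollary}
In the range of Theorem~\ref{thm.free}, there are $(1+o(1))c_{n,r}$ graphs without
$K_{r+1}$. Every such graph whose complexity $C(E(G)|n)$ is within $n/\log^7n$ of
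the maximum among them is $r$-colorable.
\end{corollary}
\begin{proof}
The first assertion is immediate. The maximum complexity is at least
$\lfloor\log c_{n,r}\rfloor$. A $K_{r+1}$-free graph that is not $r$-colorable is
described by $r$ and its index among such graphs, in
$\log c_{n,r}-n/\ell^6+O(\log r)$ bits.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} {\sc N. Alon and J.H. Spencer}, The Probabilistic Method, 4th
Edition, Wiley, 2016.

\bibitem{BBC} {\sc J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and
M. Sharifzadeh}, {\em The typical structure of graphs with no large cliques},
Combinatorica, 37 (2017), 617--632.

\bibitem{BS} {\sc J. Balogh and W. Samotij}, {\em An efficient container lemma},
Discrete Analysis, 2020:17.

\bibitem{BLTV} {\sc H. Buhrman, M. Li, J. Tromp and P. Vit\'anyi}, {\em Kolmogorov
random graphs and the incompressibility method}, SIAM J. Comput., 29 (1999),
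590--599; arXiv:math/0110203.

\bibitem{CV} {\sc S. Chatterjee and S.R.S. Varadhan}, {\em The large deviation
principle for the Erd\H os--R\'enyi random graph}, European J. Combin., 32 (2011),
1000--1017.

\bibitem{EKR} {\sc P. Erd\H os, D.J. Kleitman and B.L. Rothschild}, {\em Asymptotic
enumeration of $K_n$-free graphs}, Atti dei Convegni Lincei 17, Tomo II, 1976,
19--27.

\bibitem{Fi} {\sc H. Finner}, {\em A generalization of H\"older's inequality and
some probability inequalities}, Ann. Probab., 20 (1992), 1893--1901.

\bibitem{Fu} {\sc Z. F\"uredi}, {\em A proof of the stability of extremal graphs,
Simonovits' stability from Szemer\'edi's regularity}, J. Combin. Theory Ser. B,
115 (2015), 66--71.

\bibitem{GGR} {\sc O. Goldreich, S. Goldwasser and D. Ron}, {\em Property testing
and its connection to learning and approximation}, J. ACM, 45 (1998), 653--750.

\bibitem{GGS} {\sc C. Goldschmidt, S. Griffiths and A. Scott}, {\em Moderate
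deviations of subgraph counts in the Erd\H os--R\'enyi random graphs $G(n,m)$ and
$G(n,p)$}, arXiv:1902.06830.

\bibitem{GLM} {\sc M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman},
{\em Rectangles are nonnegative juntas}, SIAM J. Comput., 45 (2016), 1835--1869.

\bibitem{Ja} {\sc S. Janson}, {\em Poisson approximation for large deviations},
Random Structures Algorithms, 1 (1990), 221--229.

\bibitem{JOR} {\sc S. Janson, K. Oleszkiewicz and A. Ruci\'nski}, {\em Upper tails
for subgraph counts in random graphs}, Israel J. Math., 142 (2004), 61--92.

\bibitem{KPR} {\sc Ph.G. Kolaitis, H.J. Pr\"omel and B.L. Rothschild},
{\em $K_{l+1}$-free graphs: asymptotic structure and a 0-1 law}, Trans. Amer.
Math. Soc., 303 (1987), 637--671.

\bibitem{KS} {\sc G. Kozma and W. Samotij}, {\em Lower tails via relative entropy},
Ann. Probab., 51 (2023), 665--698.

\bibitem{KP} {\sc M. Kwan and H.T. Pham}, {\em Nonlinear lower-tail large
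deviations at criticality}, arXiv:2610.10233.

\bibitem{LV} {\sc M. Li and P.M.B. Vit\'anyi}, An Introduction to Kolmogorov
Complexity and its Applications, 2nd Edition, Springer, 1997.

\bibitem{Ma} {\sc K. Marton}, {\em A measure concentration inequality for
contracting Markov chains}, Geom. Funct. Anal., 6 (1996), 556--571.

\bibitem{MNS} {\sc F. Mousset, R. Nenadov and A. Steger}, {\em On the number of
graphs without large cliques}, SIAM J. Discrete Math., 28 (2014), 1980--1986.

\bibitem{RT} {\sc P. Raghavendra and N. Tan}, {\em Approximating CSPs with global
cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symp.
Discrete Algorithms, 2012, 373--387.

\end{thebibliography}
\end{document}
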